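\documentclass[onecolumn,12pt,draftcls]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hel}{\mathsf{H}}

\title{\LARGE \bf Capacity of Colored Gaussian Channels with Noisy Feedback: an Exact Formula for Many Parallel Channels and a Two-Thirds Law for One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the capacity of a stationary colored Gaussian channel whose output returns to the encoder, uncoded, through white Gaussian noise of variance $\sigma^2$. We give a variational formula $C^*$ and prove that the capacity per dimension of $k$ parallel copies of the channel lies between $C^*-O(\frac{\log k}{k})$ and $C^*$. This determines the capacity in the limit of many copies. The codes place a lattice quantizer inside the feedback loop, at the encoder. For every rational noise spectrum that is not flat, we also find how much capacity is lost, relative to perfect feedback, as $\sigma\to0$. The loss is of order $\sigma$ in the limit of many copies, and it is $\sigma^{2/3}$, up to a power of $\log(1/\sigma)$, for a single channel. Encoders that are linear in the feedback lose at least a constant times $1/\log(1/\sigma)$. Hence linear use of the feedback, which is optimal when $\sigma=0$, is strictly suboptimal for all small $\sigma>0$.
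\end{abstract}

\section{Introduction}

Feedback can increase the capacity of a Gaussian channel with memory, and the increase is well understood when the feedback is perfect. Cover and Pombra \cite{CP} showed that it suffices to add a linear function of the past noise to a Gaussian codeword. Kim \cite{Kim} turned their result into a variational formula for stationary noise, and the computation and attainment of that formula are treated in \cite{SKH,FS,SXH}.

Much less is known when the backward link adds Gaussian noise. The best general bounds that we know of are those of Li and Elia \cite{LE1,LE2}. Their lower bound keeps the linear structure of \cite{CP} and lets the feedback noise disturb the decoder. Their upper bound amounts to revealing that noise to the decoder. These bounds leave three questions open. What replaces the formula for perfect feedback? Is linear use of the feedback still optimal? How much capacity does a small amount of feedback noise destroy?

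Our use of a quantizer has a precedent in Martins and Weissman \cite{MW}. For white forward noise, they observed that a uniform quantizer in the loop of the Schalkwijk-Kailath scheme \cite{SK} costs only power, because the decoder can account for the quantization error. They also used the quantizer to remove bounded feedback noise. They expected their schemes to extend to colored forward noise, but they did not treat Gaussian feedback noise or converse bounds. Their quantizer acts at the receiver, which is impossible when the backward link is uncoded. Ours acts at the encoder, and we let the message select the offset of its lattice.

The results, for feedback noise of variance $\sigma^2$, are the following.
\begin{itemize}
\item Capacity: for $k$ parallel copies of the channel, the capacity per dimension lies in $[C^*-\delta_k,C^*]$. Here $C^*$ is a supremum over stationary Gaussian inputs and $\delta_k\to0$.
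\item Weak feedback noise: for rational, non-flat spectra, $C^*$ falls below the capacity with perfect feedback by an amount of order $\sigma$. For a single channel the loss is $\sigma^{2/3+o(1)}$. The upper bound of \cite{LE1,LE2} loses only $O(\sigma^2)$, so it is not tight.
\item Linear encoders: for the same spectra they lose at least a constant times $1/\log(1/\sigma)$, so the lower bound of \cite{LE1} is not tight either.
\end{itemize}
We do not obtain the exact capacity for fixed $k$ and fixed $\sigma$.

Several ingredients are borrowed. Reducing known interference modulo a lattice is the technique of Erez, Shamai and Zamir \cite{ESZ} for Costa's channel \cite{Costa}. The information identity behind Lemma \ref{lem:fano} is essentially in \cite{LE3}. The description of the optimal filter for perfect feedback in Lemma \ref{lem:filter} goes back to \cite{Kim}. For memoryless channels, the fragility of purely linear schemes was shown in \cite{KLW}, linear schemes were concatenated with outer codes in \cite{CL,LW}, and modulo operations over a coded backward link were used in \cite{BS}.

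Section \ref{sec:prelim} sets up the problem. Section \ref{sec:scheme} gives the coding scheme and Section \ref{sec:converse} gives the matching upper bound. Section \ref{sec:weak} treats weak feedback noise, and Section \ref{sec:concl} concludes.

\textbf{Notation:}
\begin{itemize}
\item Logarithms are natural. We write $X^t=(X_1,\dots,X_t)$ and $X_s^t=(X_s,\dots,X_t)$. For a two-sided process, $X_{<0}$ is its past and $X$ is the whole process.
\item A filter $F(z)=\sum_s f_sz^s$ has real coefficients and acts by $(FX)_t=\sum_s f_sX_{t-s}$, coordinate by coordinate. Sequences are identified with their generating series. $H^1$ and $H^2$ are the Hardy spaces of the unit disc.
\item An integral with no differential, $\int f$, is the mean of $f$ over the unit circle. The Euclidean norm is $\|\cdot\|$.
\end{itemize}

\section{Preliminary Results and Definitions}
\label{sec:prelim}

This Section defines the channel and the quantity $C^*$, and derives the inequality from which all our upper bounds start. Throughout, $P>0$, $\sigma>0$, and $\Phi_W$ is a continuous, strictly positive spectral density.

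\begin{definition}
The channel of dimension $k$ has output $Y_t$ and feedback signal $U_t$, both in $\mathbb{R}^k$, given by
\begin{equation}
Y_t=X_t+W_t,\qquad U_t=Y_t+V_t .
\end{equation}
Each coordinate of $W$ is a zero-mean stationary Gaussian process with density $\Phi_W$. Each coordinate of $V$ is zero-mean white Gaussian with variance $\sigma^2$. These $2k$ processes and the message $M$ are independent. In a code of length $n$ and rate $R$, the message is uniform on $\lceil e^{nkR}\rceil$ values, $X_t$ is a function of $(M,U^{t-1})$, $\sum_t\E\|X_t\|^2\le nkP$, and the decoder observes $Y^n$. The capacity $C_k$ is the supremum of the rates at which the probability of error can tend to zero.
\end{definition}

Put $S_t=U_t-X_t=W_t+V_t$. An encoder is equivalently a sequence of functions of $(M,S^{t-1})$.

\begin{definition}
\label{def:test}
A \emph{test input} is a scalar stationary process
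\begin{equation}
X=GD+BS,\qquad \E X_0^2\le P,
\end{equation}
where $G,B\in H^2$, $G(0)=1$, $B(0)=0$, and $D$ is zero-mean white Gaussian with variance $\Delta^2>0$, independent of $(W,V)$. With $Y=X+W$, define
\begin{equation}
\label{eq:cstar}
\varepsilon^2=\Var(D_0\mid D_{<0},S_{<0},Y),\qquad C^*=\sup\ \frac12\log\frac{\Delta^2}{\varepsilon^2},
\end{equation}
the supremum being over all test inputs. Equivalently, $C^*=\sup I(D_0;Y\mid D_{<0},S_{<0})$.
\end{definition}

We use two published results.
\begin{itemize}
\item \emph{The prediction formula} of Szeg\H{o}, Kolmogorov, Wiener and Masani \cite{WM}. If the absolutely continuous part of the spectrum of a stationary vector process has density $f$, then the covariance of the one-step linear prediction error has determinant $\exp\int\log\det f$.
\item \emph{Good lattice quantizers} \cite{ZF}. Let $\mathcal V$ be the Voronoi cell of a lattice $\Lambda\subset\mathbb{R}^k$, and let $k\Delta^2$ be the second moment of the uniform law on $\mathcal V$. Put $N(\Lambda)=\Delta^2/\mathrm{vol}(\mathcal V)^{2/k}$ and $\delta_k=\inf_\Lambda\frac12\log(2\pi eN(\Lambda))$. Then $\delta_k=O(\frac{\log k}{k})$. The value $\delta_1=\frac12\log\frac{\pi e}{6}$ is about $0.255$ bit.
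\end{itemize}

\begin{lemma}
\label{lem:fano}
Let $I_t=I(V_t;Y^n\mid M,V^{t-1})$. Every sequence of codes of rate $R$ with vanishing probability of error satisfies
\begin{equation}
\label{eq:fano}
nkR\le h(Y^n)-\frac{nk}{2}\int\log(2\pi e\Phi_W)-\sum_{t=1}^nI_t+o(n).
\end{equation}
Moreover, $(M,Y^{t-1},V^{t-1})$ determines $X^t$ and $W^{t-1}$.
\end{lemma}

\textbf{Proof:} The last claim holds because $U=Y+V$ and $W=Y-X$. Given $(M,V^n)$, the output $Y_t$ equals $W_t$ plus a function of $W^{t-1}$. The map $W^n\mapsto Y^n$ is therefore a volume-preserving bijection, and $h(Y^n\mid M,V^n)=h(W^n)$. It follows that
$$I(M;Y^n)=h(Y^n)-h(W^n)-I(V^n;Y^n\mid M).$$
The last term is $\sum_tI_t$, and $h(W^n)$ is at least $n$ times the entropy rate of $W$. Fano's inequality completes the proof. $\square$

\section{A coding scheme with a quantizer at the encoder}
\label{sec:scheme}

In this Section we convert a test input into a code. The Gaussian process $D$ is replaced by the error of a lattice quantizer.

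\begin{definition}
\label{def:scheme}
Fix a lattice $\Lambda\subset\mathbb{R}^k$ with cell $\mathcal V$. Fix polynomials $G,B,F_1,F_2$ with $G(0)=1$ and $B(0)=F_1(0)=F_2(0)=0$, and a two-sided filter $F$ with finitely many taps. Each message $m$ has offsets $c_1(m),\dots,c_n(m)\in\mathcal V$. The encoder computes
\begin{equation}
\label{eq:enc}
D_t=\big[c_t(M)-(F_1D)_t-(F_2S)_t\big]\bmod\Lambda,\qquad X_t=(GD)_t+(BS)_t,
\end{equation}
where $D_t\in\mathcal V$ and all signals are zero outside $1,\dots,n$. Given a radius $\rho$, the decoder looks for a unique $m$ such that $(c_t(m)-(FY)_t)_{t=1}^n$ is within distance $\rho$ of $\Lambda^n$.
\end{definition}

By (\ref{eq:enc}), the true message satisfies
\begin{equation}
\label{eq:e}
c_t(M)-(FY)_t\equiv e_t \pmod\Lambda,\qquad e=D+F_1D+F_2S-FY .
\end{equation}
Thus the decoder does as well as an estimator that knows the past of $D$ and $S$, although it never observes the feedback noise.

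\begin{theorem}
\label{th:ach}
For every $k$ we have $C_k\ge C^*-\delta_k$.
\end{theorem}

\textbf{Proof:} Take a test input and $\tau>0$. By the definition of $\varepsilon^2$, there are finite filters $F_1,F_2,F$ for which the stationary process $e$ in (\ref{eq:e}) has variance below $\varepsilon^2+\tau$. Keep these filters fixed, shrink $\Delta$ and $B$ slightly, and truncate $G$ and $B$ to polynomials. The variances of $X$ and $e$ are continuous under these changes. So, with an arbitrarily small change in $\Delta$, we may assume that $\E X_0^2<P$ and still $\E e_0^2<\varepsilon^2+\tau$.

Scale $\Lambda$ to have second moment $k\Delta^2$, and draw all offsets independently and uniformly from $\mathcal V$. Given $(M,W,V,D^{t-1})$, the vector $D_t$ is uniform on $\mathcal V$. Hence the $D_t$ are i.i.d., have mean zero and are independent of the noise. Except at a bounded number of times near $1$ and $n$, the vectors $X_t$ and $e_t$ are therefore stationary and ergodic, with the same second moments per dimension as for the test input. With probability tending to one,
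$$\sum_t\|X_t\|^2\le nkP,\qquad \sum_t\|e_t\|^2\le\rho^2:=nk(\varepsilon^2+\tau).$$
We let the encoder fall silent if it would otherwise exceed the energy $nkP$. This adds $o(1)$ to the probability of error.

The offsets of a wrong message are independent of $Y^n$. They pass the decoder's test with probability at most the volume of a ball of radius $\rho$ divided by $\mathrm{vol}(\mathcal V)^n$. This ratio is at most
$$\big(2\pi eN(\Lambda)(\varepsilon^2+\tau)/\Delta^2\big)^{nk/2}.$$
By the union bound, the average probability of error vanishes if
$$R<\tfrac12\log\big(\Delta^2/(\varepsilon^2+\tau)\big)-\tfrac12\log\big(2\pi eN(\Lambda)\big),$$
and some choice of offsets does as well as the average. Now let $\tau\to0$ and optimize over $\Lambda$ and the test input. $\square$

\section{An upper bound for arbitrary encoders}
\label{sec:converse}

We next show that no encoder, linear or not, exceeds $C^*$.

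\begin{theorem}
\label{th:conv}
For every $k$ we have $C_k\le C^*$.
\end{theorem}

Together with Theorem \ref{th:ach}, this gives the first main result.

\begin{corollary}
\label{cor:cap}
For every $k$ we have $C^*-\delta_k\le C_k\le C^*$. In particular, $\lim_{k\to\infty}C_k=C^*$.
\end{corollary}

\textbf{Proof of Theorem \ref{th:conv}:} Consider codes of rate $R$ with vanishing probability of error.

\emph{Step 1: a stationary Gaussian limit.} For coordinate $i$, let $\zeta_{t,i}=(X_{t,i},W_{t,i},V_{t,i})^{\mathsf T}$ if $1\le t\le n$, and $\zeta_{t,i}=0$ otherwise. The matrix sequences
$$s\mapsto\frac1{nk}\sum_{t,i}\E\,\zeta_{t+s,i}\zeta_{t,i}^{\mathsf T}$$
are positive semidefinite and uniformly bounded. Along a subsequence they converge to the covariance of a zero-mean stationary Gaussian triple $(\bar X,\bar W,\bar V)$. Here $\E\bar X_0^2\le P$, and $(\bar W,\bar V)$ has the law of one coordinate of the noise. Put $\bar Y=\bar X+\bar W$ and $\bar S=\bar W+\bar V$.

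The limit is \emph{causal} in the following sense: $\bar X_0$ is orthogonal to every $\xi$ in the closed span of $(\bar W,\bar V)$ that is orthogonal to $\bar S_{<0}$. To see this, let $\xi_{t,i}$ be the same functional of the actual noise in coordinate $i$, shifted to time $t$. It is independent of $(M,S^{t-1})$, so $\E X_{t,i}\xi_{t,i}=0$. Approximate $\xi$ in mean square by finite sums, average over $(t,i)$, and pass to the limit. The power constraint and the Cauchy-Schwarz inequality control both the approximation error and the terms near $t=1$ and $t=n$.

\emph{Step 2: two prediction errors bound the rate.} Define
$$p_1=\Var(\bar Y_0\mid\bar Y_{<0}),\qquad p_2=\Var(\bar V_0\mid\bar Y,\bar X_0,\bar X_{<0},\bar V_{<0}).$$
Fix a finite linear predictor for each of these two problems, and apply it at every $(t,i)$ to the actual signals, extended by zero. The first predictor is a function of $Y^{t-1}$. By Lemma \ref{lem:fano}, the second is a function of $(M,Y^n,V^{t-1})$. Hence $h(Y_t\mid Y^{t-1})$ and $h(V_t\mid M,Y^n,V^{t-1})$ are bounded by the entropies of independent Gaussian coordinates whose variances are the mean-square prediction errors. Also,
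$$I_t=\tfrac k2\log(2\pi e\sigma^2)-h(V_t\mid M,Y^n,V^{t-1}).$$
Insert these facts in (\ref{eq:fano}) and apply Jensen's inequality to the average over $(t,i)$. Letting $n\to\infty$ and then optimizing the predictors gives
\begin{equation}
\label{eq:p1p2}
R\le\frac12\log(p_1p_2)-\frac12\int\log(\sigma^2\Phi_W).
\end{equation}

\emph{Step 3: reduction to a test input.} Let $0<\tau<1$. Replace the covariance of the triple by $1-\tau$ times itself plus $\tau$ times that of a triple whose input is white, has variance $P$ and is independent of the noise. This preserves causality, the power constraint and the law of the noise. Mean-square errors are nonnegative and linear in the covariance, so the new $p_1$ and $p_2$ are at least $1-\tau$ times the old ones. We drop the bars from now on.

By causality, and because $\Phi_W+\sigma^2$ is bounded above and below, $X=BS+X^\circ$ with $B\in H^2$, $B(0)=0$ and $X^\circ$ independent of the noise. Because of the mixing, the density $\Phi$ of the absolutely continuous spectrum of $X^\circ$ satisfies $\Phi\ge\tau P$.

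The component of $X^\circ$ with singular spectrum is independent of everything else. It also lies in the span of $Y$, since the other components of $Y$ have absolutely continuous spectra. Deleting it therefore preserves $p_2$. It preserves $p_1$ by the prediction formula, and it does not increase the power. After this deletion $X^\circ=GD$, where $D$ is the innovation process of $X^\circ$ and $\Delta^2=\exp\int\log\Phi$. So $X$ is a test input.

\emph{Step 4: evaluation.} The triple $(X,V,Y)$ is obtained from $(X^\circ,W,V)$ by a matrix filter of determinant $\pm1$. Its spectral density matrix thus has determinant $\sigma^2\Phi_W\Phi$. Subtract from $(X,V)$ its projection on the span of $Y$. The remaining bivariate process has spectral determinant $\sigma^2\Phi_W\Phi/\Phi_Y$, where $\Phi_Y$ is the density of $Y$. The prediction formula gives
$$\Var(X_0\mid Y,X_{<0},V_{<0})\;p_2=\exp\int\log\frac{\sigma^2\Phi_W\Phi}{\Phi_Y}=\frac{\Delta^2}{p_1}\exp\int\log(\sigma^2\Phi_W).$$
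The closed spans of $(Y,X_{<0},V_{<0})$, $(Y,X_{<0},S_{<0})$ and $(Y,D_{<0},S_{<0})$ coincide, and they contain $X_0-D_0$. So the first factor on the left is $\varepsilon^2$. By (\ref{eq:p1p2}) and Step 3,
$$R\le\tfrac12\log(\Delta^2/\varepsilon^2)-\log(1-\tau)\le C^*-\log(1-\tau).$$
Let $\tau\to0$. $\square$

\begin{remark}
The quantities $p_1$ and $p_2$ are infima of linear functions of the covariance of $(X,W,V)$, and the power and causality constraints are linear. Thus $C^*$ is the value of a concave maximization, with the right side of (\ref{eq:p1p2}) as objective.
\end{remark}

\begin{remark}
Corollary \ref{cor:cap} also holds, with $C^*$ computed from $\Phi_W$, for the \emph{scalar} channel with noise spectrum $\Phi_W(z^k)$. White noise plus a weaker echo at delay $k$ is an example. Such a channel consists of $k$ interleaved copies, so the scheme applies unchanged. Its encoder additionally sees $S_{t,i'}$, $i'<i$, before sending $X_{t,i}$. Step 1 is unaffected because the copies are independent, and Step 2 holds with the chain rule taken in the order of transmission.
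\end{remark}

\section{Capacity in the presence of weak feedback noise}
\label{sec:weak}

In this Section, $\Phi_W$ is rational and not constant. The capacity with perfect feedback is \cite{Kim}
\begin{equation}
\label{eq:kim}
C_0=\sup\ \frac12\int\log\frac{\Phi+|1+B|^2\Phi_W}{\Phi_W},
\end{equation}
where the supremum is over spectral densities $\Phi\ge0$ and filters $B\in H^2$ with $B(0)=0$ and $\int(\Phi+|B|^2\Phi_W)\le P$.

\begin{definition}
An encoder for $k=1$ is \emph{linear in the feedback} if $X^n=\theta(M)+\mathbf B_nS^n$, where $\theta$ is an arbitrary map and $\mathbf B_n$ is a fixed strictly lower triangular matrix. The supremum of the rates achievable with such encoders is denoted by $C_{\rm lin}$.
\end{definition}

This class contains the encoders of \cite{CP,LE1}, and every concatenation of an outer code with a linear feedback scheme. The second main result is the following.

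\begin{theorem}
\label{th:weak}
There are positive constants $c_1,c_2,a$, depending only on $\Phi_W$ and $P$, such that for all sufficiently small $\sigma$,
\begin{align}
c_1\sigma&\le C_0-C^*\le c_2\sigma,\label{eq:many}\\
\frac{\sigma^{2/3}}{(\log(1/\sigma))^{a}}&\le C_0-C_1\le c_2\sigma^{2/3},\label{eq:one}\\
\frac{c_1}{\log(1/\sigma)}&\le C_0-C_{\rm lin}.\label{eq:lin}
\end{align}
\end{theorem}

The exponents have a simple explanation. A quantizer with error of size $\Delta$ wastes power of order $\Delta^2$. The feedback noise occasionally pushes its input into another cell. This costs a rate of order $\sigma/\Delta$ in one dimension and $\sigma^2/\Delta^2$ in high dimension. Balancing the two costs gives $\sigma^{2/3}$ and $\sigma$, and the lower bounds show that no other method improves these exponents.

The proof occupies the rest of the Section. The letters $c$ and $\kappa$ denote positive constants that depend only on $\Phi_W$ and $P$ and may change from line to line.

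\subsection{Codes near capacity are close to one unstable filter}

\begin{lemma}
\label{lem:filter}
The supremum in (\ref{eq:kim}) is attained by $\Phi=0$ and a rational filter $B$ with no poles in the closed disc and $\int|B|^2\Phi_W=P$. The function $1+B$ has no zeros on the circle, and it has a zero $z_0$ with $0<|z_0|<1$. Put $\chi=1/(|1+B|^2\Phi_W)$. There is $\lambda>0$ such that $\lambda-\chi$ is nonnegative and not identically zero, and such that $K=\chi(1+B)-\lambda B$ satisfies
\begin{equation}
\label{eq:orth}
\int K\Phi_W\,\bar z^{\,s}=0,\qquad s\ge1 .
\end{equation}
\end{lemma}

\textbf{Proof:} Allow $\Phi$ to be a measure, and take as variables $B$ and the measure $\nu=\Phi+|1+B|^2\Phi_W$. The power is affine in $(\nu,B)$. The constraint $\nu\ge|1+B|^2\Phi_W$ is convex and weakly closed, so the feasible set is convex and weakly compact. The objective, computed from the density of $\nu$, is concave. It is upper semicontinuous, since the prediction formula expresses it as an infimum of continuous functions. Hence a maximizer exists. It uses the full power and has no singular part, because adding a constant to $\Phi$ strictly increases the objective.

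The optimal value is concave and strictly increasing in $P$, and it is zero at $P=0$. So $C_0>0$, and for some $\lambda>0$ the maximizer also maximizes
$$\int\log\Phi_Y-\lambda\int(\Phi+|B|^2\Phi_W),\qquad \Phi_Y=\Phi+|1+B|^2\Phi_W,$$
without the power constraint. For now write $\chi=1/\Phi_Y$. Adding to $\Phi$ a small multiple of the indicator of a symmetric set shows that $\chi\le\lambda$ a.e. Scaling $\Phi$ down then shows that $(\lambda-\chi)\Phi=0$. Since $\Phi_Y\ge1/\lambda$, we may differentiate with respect to the coefficient of $z^s$ in $B$, which gives (\ref{eq:orth}).

Thus $K\Phi_W=\bar\Gamma$ with $\Gamma\in H^2$. As $K=\lambda-(\lambda-\chi)(1+B)$, we obtain
\begin{equation}
\label{eq:theta}
(\lambda-\chi)\,\overline{(1+B)}\,\Phi_W=\lambda\Phi_W-\Gamma=:\Theta .
\end{equation}
Let $q$ be a polynomial whose zeros are the poles of $\Phi_W$ in the disc, so that $q\Theta\in H^2$. If $\Theta$ vanished identically, then $\Phi_W$ would be a real-valued function in $H^2$, hence constant. Therefore $\Theta\ne0$ a.e. It follows that $\lambda-\chi>0$ a.e. and $\Phi=0$.

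Multiplying (\ref{eq:theta}) by $q(1+B)$ gives
$$q(\lambda\Phi_Y-1)=q\Theta\,(1+B)\in H^1 .$$
The real-valued function $|q|^2(\lambda\Phi_Y-1)$ then has no Fourier coefficients below $-\deg q$, so it is a trigonometric polynomial. Hence $|1+B|^2=\Phi_Y/\Phi_W$ is rational, finite and positive on the circle. The outer factor of $1+B$ is therefore rational, with no zeros or poles in the closed disc. The inner factor of $1+B$ divides that of the nonzero rational function $q(\lambda\Phi_Y-1)$, so it is a finite Blaschke product. Finally, $\int\log|1+B|=C_0>0$ and $1+B(0)=1$, so Jensen's formula provides $z_0$. $\square$

From now on $B$ denotes this filter. Let $A$ be the rational outer filter with $|A|^2=\lambda-\chi$. It has no poles in the closed disc and no zeros in the open disc. Given a code, extend $X^n,W^n,Y^n$ by zero and define the \emph{deviation}
\begin{equation}
\label{eq:Z}
Z=A(X-BW)=A\big(Y-(1+B)W\big)=A\big((1+B)X-BY\big).
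\end{equation}

\begin{lemma}
\label{lem:stab}
Consider codes of rate $R$ with vanishing probability of error, and let $g>C_0-R$. For all large $n$,
\begin{equation}
\label{eq:stab}
\frac12\E\|Z\|^2+\sum_{t=1}^nI_t\le nkg .
\end{equation}
\end{lemma}

\textbf{Proof:} With $X^\circ=X-BW$, the following identity holds on the circle in each coordinate:
$$\chi|Y|^2-\lambda|X|^2=-|Z|^2+2\,\mathrm{Re}\big(\overline{X^\circ}KW\big)+\big(\chi|1+B|^2-\lambda|B|^2\big)|W|^2 .$$
Integrate, sum over the coordinates and take expectations. The last term gives $nk(1-\lambda P)+o(n)$.

For the middle term, let $\tilde W$ be the result of applying $K$ to the two-sided stationary noise. By (\ref{eq:orth}), $\tilde W_t$ is independent of $(M,W^{t-1},V)$, and hence of $X^\circ_t$. The taps of $K$ decay exponentially, so $KW$ differs from the restriction of $\tilde W$ to $1,\dots,n$ by a sequence of expected energy $O(1)$. Since $\E\|X^\circ\|^2=O(n)$, the middle term is $O(\sqrt n)$. The power constraint now gives
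$$\E\int\chi\|Y\|^2\le nk-\E\|Z\|^2+o(n).$$
Pass $Y^n$ through the outer filter whose squared modulus is $\chi$, and keep the first $n$ outputs. This map is triangular, with diagonal entries of modulus $\exp\frac12\int\log\chi$. The Gaussian bound on entropy and $\log x\le x-1$ yield
$$h(Y^n)+\frac{nk}2\int\log\chi\le\frac{nk}2\log(2\pi e)-\frac12\E\|Z\|^2+o(n).$$
Substitute this in (\ref{eq:fano}) and use $-\frac12\int\log(\chi\Phi_W)=C_0$. $\square$

\subsection{Coding with a fine quantizer}

Here we prove the upper bounds in (\ref{eq:many}) and (\ref{eq:one}). Let $\Delta$ be small, with $\Delta^2\ge\sigma$. Choose a polynomial $B'$, with $B'(0)=0$, that is within $\sigma$ of $(1-\kappa\Delta^2)B$ on the circle. If $\kappa$ is large enough, then
\begin{equation}
\label{eq:Bprime}
\Delta^2+\int|B'|^2(\Phi_W+\sigma^2)<P,\qquad \int\log|1+B'|=C_0-O(\Delta^2),
\end{equation}
and $1+B'$ has no zeros on the circle. Any input of the form $X=D+B'S$ satisfies
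\begin{equation}
\label{eq:check}
(1+B')X-B'Y=D+B'V .
\end{equation}

\emph{Many channels.} Use $X=D+B'S$ as a test input. By (\ref{eq:check}), the stationary process $X-B'(1+B')^{-1}Y$ has density $(\Delta^2+\sigma^2|B'|^2)/|1+B'|^2$. Its past lies in the span of $(D_{<0},S_{<0},Y)$, and so does the difference between its value at time $0$ and $D_0$. Hence $\varepsilon^2$ is at most its prediction error, and
$$C^*\ge\int\log|1+B'|-\frac12\int\log\Big(1+\frac{\sigma^2|B'|^2}{\Delta^2}\Big)\ge C_0-O\Big(\Delta^2+\frac{\sigma^2}{\Delta^2}\Big).$$
The choice $\Delta^2=\sigma$ gives the upper bound in (\ref{eq:many}).

\emph{One channel.} Let $b=\sigma^{1/3}$ and $\Delta^2=b^2/3$. Draw the offsets $c_t(m)$ independently and uniformly from $[-b,b]$. The encoder sends the point of $c_t(M)+2b\mathbb Z$ nearest to $(B'S)_t$. Then $X=D+B'S$, where the $D_t$ are i.i.d., uniform on $[-b,b]$ and independent of the noise. The power constraint is enforced as in Theorem \ref{th:ach}.

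To avoid the loss $\delta_1$ we change the decoder. Let $d(x)$ be the distance from $x$ to $[-b,b]$. For a fixed real $\xi$ we have $\E\,d(D_t+\xi)\le\xi^2/(4b)$. By (\ref{eq:check}) and the law of large numbers, there is a constant $\kappa$ such that, with probability tending to one, $X^n$ belongs to
$$\mathcal L=\Big\{x\in[-n,n]^n:\ \sum_{t=1}^nd\big(((1+B')x-B'Y)_t\big)\le\kappa n\sigma^2/b\Big\}.$$
The decoder looks for a unique $m$ whose coset $c(m)+2b\mathbb Z^n$ meets $\mathcal L$. A wrong coset does so with probability at most $\mathrm{vol}(\mathcal L)/(2b)^n$.

Let $r=\deg B'$, and let $\mathbf C$ be the $n\times n$ circulant matrix of $1+B'$. For $x\in\mathcal L$, the first $r$ entries of $\mathbf Cx$ are $O(n)$, and the others agree with those of $(1+B')x$. Since $\int_{\mathbb R}e^{-d(x)/\sigma}dx=2b+2\sigma$, Markov's inequality gives
$$|\det\mathbf C|\,\mathrm{vol}(\mathcal L)\le O(n)^r\,e^{\kappa n\sigma/b}(2b+2\sigma)^{n-r}.$$
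Also $\log|\det\mathbf C|=n\int\log|1+B'|+o(n)$. Hence
$$C_1\ge\int\log|1+B'|-(\kappa+1)\sigma/b=C_0-O(\sigma^{2/3}),$$
which is the upper bound in (\ref{eq:one}).

\subsection{The loss is at least of order $\sigma$ in every dimension}

Take codes and $g$ as in Lemma \ref{lem:stab}. Fix a time $1\le t\le n$ and a coordinate, whose index we omit. Put
$$T=\sum_{s\ge0}z_0^sZ_{t+s}.$$
Because $1+B(z_0)=0$, the second form in (\ref{eq:Z}) shows that $T$ is a function of $(Y^n,W^{t-1})$. By Lemma \ref{lem:fano}, it is a function of $(M,Y^n,V^{t-1})$.

Let $\xi$ be the result of applying $1/\Phi_W$ to the stationary noise, so that $\E\xi_tW_u$ is $1$ for $u=t$ and $0$ otherwise. Then $V_t-\sigma^2\xi_t$ is orthogonal to every $S_u$, and is therefore independent of $X^n$. Using $Z=AX-ABW$ twice, and $B(z_0)=-1$, we find
$$\E\,TV_t=\sum_{s\ge0}z_0^s\,\E\,(AX)_{t+s}V_t=\sigma^2\sum_{s\ge0}z_0^s\,\E\,(AX)_{t+s}\xi_t=\sigma^2\big(\E\,T\xi_t-A(z_0)\big).$$
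By (\ref{eq:stab}), $\E|T|^2\le\kappa g$ for at least half of the $nk$ choices of time and coordinate. Suppose that $g$ is below a small constant. Since $A(z_0)\ne0$, these choices have $|\E\,TV_t|\ge c\sigma^2$. Estimating the Gaussian variable $V_t$ linearly from the real or the imaginary part of $T$ gives
$$I(V_t;T)\ge\frac{c\,|\E\,TV_t|^2}{\sigma^2\,\E|T|^2}\ge \frac{c\sigma^2}{g}.$$
The coordinates of $V_t$ are independent of each other and of $(M,V^{t-1})$, so $I_t$ is at least the sum of these informations over the coordinates. Then (\ref{eq:stab}) gives $g\ge c\sigma^2/g$. Thus $C_k\le C_0-c\sigma$ for all $k$ and all small $\sigma$. Corollary \ref{cor:cap} now gives the lower bound in (\ref{eq:many}).

\subsection{The two-thirds law for one channel}
\label{sec:23}

We need an elementary inequality. Write $\Hel^2(\Pi,\Pi')=\int(\sqrt{d\Pi}-\sqrt{d\Pi'})^2$ for the squared Hellinger distance, and recall that it is at most the relative entropy.

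\begin{lemma}
\label{lem:hel}
Let $\psi$ take values in $[0,1]$. Let its means under $\Pi$ and $\Pi'$ be $\mu$ and $\mu'$, and its variances $s^2$ and $s'^2$. Then
$$|\mu-\mu'|\le4\Hel^2(\Pi,\Pi')+s^2+s'^2.$$
\end{lemma}

\textbf{Proof:} Apply the Cauchy-Schwarz inequality to $\int(\psi-\mu)(\sqrt{d\Pi}-\sqrt{d\Pi'})(\sqrt{d\Pi}+\sqrt{d\Pi'})$. This gives $|\mu-\mu'|\le\Hel\cdot(s+s'+|\mu-\mu'|)$. If $\Hel\le\frac12$, then $|\mu-\mu'|\le2\Hel(s+s')\le2\Hel^2+s^2+s'^2$. Otherwise $|\mu-\mu'|\le1\le4\Hel^2$. $\square$

Let $k=1$. Take codes and $g$ as in Lemma \ref{lem:stab}, with $g\ge\sigma^2$. Fix $\beta\in(|z_0|,1)$ such that $1+B$ has no zeros on $|z|=\beta$. Let $L$ be the least integer with $\beta^L\le\sigma^2$, so that $L$ is of order $\log(1/\sigma)$. We write $x\lesssim y$ for $x\le L^{\kappa}y$. Our goal is
\begin{equation}
\label{eq:goal}
\sigma\lesssim g^{3/2}.
\end{equation}
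This fails for $g=\sigma^2$ when $\sigma$ is small. So it forces $C_0-R\ge\sigma^2$, and letting $g$ decrease to $C_0-R$ gives the lower bound in (\ref{eq:one}). We may assume $2L\sqrt g\le1$, since otherwise (\ref{eq:goal}) is trivial.

The plan is to move one noise sample in steps of size $\sigma$ while the next $L$ outputs are held fixed. Instability forces the inputs to change appreciably within about $\sqrt g/\sigma$ steps. Lemma \ref{lem:hel} shows that each step contributes only about $g$ to the probability of such a change.

\emph{Step 1: a typical window.} Let $\hat X=AB(1+B)^{-1}Y$, with the inverse taken on the circle. By (\ref{eq:Z}), $AX-\hat X=(1+B)^{-1}Z$. Averaging (\ref{eq:stab}) over windows gives a time $t\le n-L$ with
\begin{equation}
\label{eq:window}
\sum_{u=t}^{t+L}\Big(I_u+\E Z_u^2+\E\big((AX)_u-\hat X_u\big)^2\Big)\le\kappa Lg .
\end{equation}
Put $\mathcal P=(M,W^{t-1},V^{t-1},V_{t+1}^{t+L})$, which determines $X^t$ and $Y^{t-1}$. By the chain rule,
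\begin{equation}
\label{eq:info}
I(V_t;Y_{t+1}^n\mid\mathcal P,W_t)\le I(V_t^{t+L};Y^n\mid M,V^{t-1})\le\kappa Lg .
\end{equation}

Write $\mathbf x=X_{t+1}^{t+L}$ and $\mathbf y=Y_{t+1}^{t+L}$. The vector $\mathbf x$ is a function of $(\mathcal P,S_t,\mathbf y)$. Solve the triangular system $(AX)_u=\hat X_u$, $t<u\le t+L$, for the $L$ unknown inputs, and call the solution $\hat{\mathbf x}$. The Taylor coefficients of $1/A$ grow at most polynomially, so
\begin{equation}
\label{eq:xhat}
\E\|\hat{\mathbf x}-\mathbf x\|^2\lesssim g .
\end{equation}
The estimate $\hat{\mathbf x}$ is a function of $(\mathcal P,W_t,Y_{t+1}^n)$. It is affine in $W_t$, with a slope of norm $\lesssim1$.

Given $(\mathcal P,W_t,V_t)$, the future noise $W_{t+1}^n$ is Gaussian. Its covariance is fixed, with eigenvalues between $\min\Phi_W$ and $\max\Phi_W$. Its mean is affine in $W_t$, with a slope of norm at most $\kappa$. Let $\mathbf m$ be the first $L$ entries of that mean, and put
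$$\mathbf a=\mathbf y-\mathbf x-\mathbf m,\qquad\hat{\mathbf a}=\mathbf y-\hat{\mathbf x}-\mathbf m .$$
Then $\mathbf a$ has a fixed centered Gaussian density $\gamma$. The map $\mathbf y\mapsto\mathbf a$ preserves volume, so the conditional density of $\mathbf y$ is $\gamma(\mathbf a)$.

\emph{Step 2: a chain of conditional laws.} Let $Q_{w,v}$ be the law of $Y_{t+1}^n$ given $\mathcal P$, $W_t=\E[W_t\mid\mathcal P]+w$ and $V_t=v$. Let $\bar Q_w$ be its average over $V_t$. By (\ref{eq:info}), the mean of $\Hel^2(Q_{w,v},\bar Q_w)$ under the true law of $(\mathcal P,w,v)$ is at most $\kappa Lg$. Furthermore,
\begin{equation}
\label{eq:slide}
\Hel^2(Q_{w,v+\sigma},Q_{w+\sigma,v})\le\kappa\sigma^2 .
\end{equation}
Indeed, $S_t$ is the same in these two cases. The future output is thus the same function of the future noise, and the mean of that noise moves by at most $\kappa\sigma$.

Let $J=\lceil L\sqrt g/\sigma\rceil$ and $\ell=J\sigma$, so that $L\sqrt g\le\ell\le2L\sqrt g\le1$. Draw $\mathcal P$ from its true law and, independently, $(w,v)$ uniformly from $[0,1]\times[0,\sigma]$. Denote this average by $\langle\cdot\rangle$. For $0\le j\le J$, let $Q_j=Q_{w+j\sigma,v}$. Let $\mathbf a_j$, $\hat{\mathbf a}_j$ and $\mathbf z_j$ be the values of $\mathbf a$, $\hat{\mathbf a}$ and $Z_t^{t+L}$ at the point $(w+j\sigma,v)$. Both $\mathbf a_j$ and $\mathbf z_j$ are functions of $\mathbf y$, while $\hat{\mathbf a}_j$ is a function of $Y_{t+1}^n$.

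The points $(w+j\sigma,v)$ and $(w+j\sigma,v+\sigma)$ lie in $[0,2]\times[0,2\sigma]$. Their densities are at most a constant times the true Gaussian density, so bounds on true expectations transfer to them. The triangle inequality through $\bar Q_{w+j\sigma}$ and $Q_{w+j\sigma,v+\sigma}$, together with (\ref{eq:slide}), gives the first bound below. The second follows from (\ref{eq:xhat}) and $\|\hat{\mathbf a}_0-\hat{\mathbf a}_j\|\lesssim\ell$. The third follows from (\ref{eq:window}):
\begin{equation}
\label{eq:three}
\big\langle\Hel^2(Q_j,Q_{j+1})\big\rangle\lesssim g,\qquad
\big\langle\E_{Q_j}\|\hat{\mathbf a}_0-\mathbf a_j\|^2\big\rangle\lesssim g,\qquad
\big\langle\E_{Q_j}\|\mathbf z_j\|^2\big\rangle\le\kappa Lg .
\end{equation}

Let $\eta=L^{-2}$, and let $\rho_j=\gamma(\mathbf a_j)$ be the density of $\mathbf y$ under $Q_j$. The event $\|\mathbf a_0\|>L$ has $Q_0$-probability $O(1/L)$. Among the remaining $\mathbf y$, call $\mathbf y$ \emph{intact} if $\|\mathbf a_j-\mathbf a_0\|\le\eta$ for every $j$, and \emph{broken} otherwise. For large $L$,
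\begin{equation}
\label{eq:dens}
\|\mathbf a_0\|\le L\ \text{ and }\ \|\mathbf a_j-\mathbf a_0\|\le\eta\quad\Longrightarrow\quad\rho_j\ge\rho_0/2 .
\end{equation}

\emph{Step 3: intact outputs are rare.} For an intact $\mathbf y$, compare the signals at the points $j=J$ and $j=0$ during times $t,\dots,t+L$, relabeled $0,\dots,L$. All earlier signals agree. The outputs differ by $\ell$ at time $0$ and agree afterwards. The forward noise differs by a polynomial $p(z)$ of degree at most $L$, with $\|p\|\le\eta+\kappa\ell\le\kappa$. By (\ref{eq:Z}), $\mathbf z_J-\mathbf z_0$ consists of the first $L+1$ coefficients of
$$A(z)\big(\ell-(1+B(z))p(z)\big).$$
This series has norm at most $\kappa$, and its value at $z_0$ is $A(z_0)\ell$. Hence
$$|A(z_0)|\,\ell\le\kappa\|\mathbf z_J-\mathbf z_0\|+\kappa|z_0|^L .$$
Since $|z_0|^L\le\sigma^2$ and $\ell\ge L\sqrt g\ge L\sigma$, one of $\|\mathbf z_0\|$ and $\|\mathbf z_J\|$ is at least $cL\sqrt g$. On intact outputs $\rho_0\le2\rho_J$, by (\ref{eq:dens}). Markov's inequality and the third bound in (\ref{eq:three}) therefore give $\langle Q_0(\text{intact})\rangle=O(1/L)$. For small $\sigma$ we conclude that
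\begin{equation}
\label{eq:half}
\langle Q_0(\text{broken})\rangle\ge\tfrac12 .
\end{equation}

\emph{Step 4: broken outputs are costly.} Let $\Pi_j$ be the law of $Y_{t+1}^n$ under $Q_j$ given $\mathbf y$, and define the functions of $\mathbf y$
$$e_j=\E_{\Pi_j}\|\hat{\mathbf a}_0-\mathbf a_j\|^2,\qquad
h_j=(\sqrt{\rho_j}-\sqrt{\rho_{j+1}})^2+\sqrt{\rho_j\rho_{j+1}}\;\Hel^2(\Pi_j,\Pi_{j+1}).$$
The integral of $h_j$ over $\mathbf y$ is $\Hel^2(Q_j,Q_{j+1})$. We claim that every broken $\mathbf y$ satisfies
\begin{equation}
\label{eq:claim}
\rho_0\lesssim\sum_{j<J}h_j+\sum_{j\le J}\rho_je_j .
\end{equation}
Let $i$ be the first index with $\|\mathbf a_i-\mathbf a_0\|>\eta$. By (\ref{eq:dens}), $\rho_j\ge\rho_0/2$ for $j<i$. If $\rho_i<\rho_0/4$, then $h_{i-1}\ge c\rho_0$ and the claim holds.

Otherwise $\rho_j\ge\rho_0/4$ for all $j\le i$. Consider
$$\psi=\min\{1,\|\hat{\mathbf a}_0-\mathbf a_0\|/\eta\}.$$
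It differs from the constant $\min\{1,\|\mathbf a_j-\mathbf a_0\|/\eta\}$ by at most $\|\hat{\mathbf a}_0-\mathbf a_j\|/\eta$. So its variance under $\Pi_j$ is at most $e_j/\eta^2$. Its mean is at most $\sqrt{e_0}/\eta$ under $\Pi_0$ and at least $1-\sqrt{e_i}/\eta$ under $\Pi_i$. Either $e_0+e_i\ge\eta^2/16$, or these means differ by at least $\frac12$. In the second case, summing Lemma \ref{lem:hel} along the chain gives
$$\frac12\le4\sum_{j<i}\Hel^2(\Pi_j,\Pi_{j+1})+\frac2{\eta^2}\sum_{j\le i}e_j .$$
In either case, multiplication by $\rho_0$ gives (\ref{eq:claim}).

Finally, integrate (\ref{eq:claim}) over the broken outputs and average. By (\ref{eq:half}) and the first two bounds in (\ref{eq:three}),
$$\tfrac12\lesssim(J+1)\,g\lesssim g^{3/2}/\sigma .$$
This proves (\ref{eq:goal}), and with it (\ref{eq:one}).

\subsection{Encoders that are linear in the feedback}

Consider codes with $X^n=\theta(M)+\mathbf B_nS^n$, and any $g$ as in Lemma \ref{lem:stab}. Keep $\beta$, $L$ and Step 1 of Section \ref{sec:23}, which used no other assumption on $g$. We suppose that $Lg$ is below a small constant and derive a contradiction. This will prove (\ref{eq:lin}).

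The deviation is $A(\mathbf B_n-B)W$ plus a term independent of $W$. Let $\mathbf T$ be the block of the lower triangular matrix $A(\mathbf B_n-B)$ with rows and columns $t,\dots,t+L$, relabeled $0,\dots,L$. By (\ref{eq:window}) and $\min\Phi_W>0$, its Frobenius norm is at most $\kappa\sqrt{Lg}$.

Let $\omega=(\omega_0,\dots,\omega_L)$ solve $(I+\mathbf B_n)\omega=(1,0,\dots,0)$ on this window. In particular, $\omega_0=1$. As power series,
\begin{equation}
\label{eq:omega}
A(1+B)\,\omega=A-\mathbf T\omega+\varphi,
\end{equation}
where $\varphi$ contains only powers above $L$ and $\|\varphi\|\le\kappa\|\omega\|$.

Use the norm $\|f\|_\beta^2=\sum_s\beta^{2s}f_s^2$. Since $\mathbf T$ is lower triangular, $\|\mathbf T\omega\|_\beta\le\kappa\sqrt{Lg}\,\|\omega\|_\beta$. Also $\|\varphi\|_\beta\le\kappa\sigma^2\|\omega\|$. The function $A(1+B)$ has no zeros on $|z|=\beta$. Taking norms in (\ref{eq:omega}), and using that $Lg$ is small, therefore gives $\|\omega\|_\beta\le\kappa(1+\sigma^2\|\omega\|)$. Now evaluate (\ref{eq:omega}) at $z_0$, where the left side vanishes, and use $|f(z_0)|\le\kappa\|f\|_\beta$:
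$$|A(z_0)|\le\kappa\sqrt{Lg}\,(1+\sigma^2\|\omega\|)+\kappa\sigma^2\|\omega\| .$$
It follows that $\|\omega\|\ge c\sigma^{-2}$.

Hold $(\mathcal P,W_t,\mathbf y)$ fixed and increase $V_t$ by one. On the window, $U=\theta(M)+(I+\mathbf B_n)S$ changes by $(1,0,\dots,0)$. So $S$ changes by $\omega$, and $\mathbf x$ changes by $-(\omega_1,\dots,\omega_L)$. Thus $\mathbf x$ is an affine function of $V_t$ whose slope has norm at least $c\sigma^{-2}$. By (\ref{eq:xhat}), the least squares estimate of $V_t$ from $\hat{\mathbf x}$ has mean-square error $\lesssim g\sigma^4$, which is below $\sigma^3$ for small $\sigma$. Hence
$$I(V_t;Y_{t+1}^n\mid\mathcal P,W_t)\ge\tfrac12\log(1/\sigma).$$
This contradicts (\ref{eq:info}) and completes the proof of Theorem \ref{th:weak}. $\square$

\section{Conclusions}
\label{sec:concl}

A lattice quantizer at the encoder attains the capacity of a colored Gaussian channel with Gaussian feedback noise, in the limit of many parallel or interleaved copies. That capacity is the concave program (\ref{eq:cstar}), which also bounds the capacity in every finite dimension. For a single channel with a rational, non-flat noise spectrum, a scalar quantizer with step of order $\sigma^{1/3}$ attains the smallest possible loss $\sigma^{2/3}$, up to a power of $\log(1/\sigma)$. No encoder that is linear in the feedback has a loss that decays like a power of $\sigma$.

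Two questions remain. One is whether the logarithmic factor in (\ref{eq:one}) can be removed. The other is the exact value of $C_1$, which by (\ref{eq:many}) and (\ref{eq:one}) is strictly below $C^*$ for small $\sigma$.

\end{document}
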